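\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Short Proofs for Chen's Brauer Type Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chen attached a Brauer type algebra $B_G(\Upsilon)$ to each finite
pseudo reflection group $G$. He gave a presentation for Coxeter groups, which in
simply laced type is that of Cohen, Gijsbers and Wales, and he proved generic
semisimplicity and cellularity in dihedral type and in type $H_3$. We give short
proofs of these results. The presentation comes from an action of $G$ on signed
points, with no use of Artin monoids or reduced words. Generic semisimplicity
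comes, for all $G$ at once, from Maschke's theorem at one degenerate value of the
parameters, and no module has to be constructed. The cellular structures come
from a single formula.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brauer algebra \cite{Br} is an enlargement of the group algebra of the
symmetric group. Its analogues for simply laced Coxeter groups were introduced by
Cohen, Gijsbers and Wales \cite{CGW} and analysed by Cohen, Frenk and Wales
\cite{CFW}. Starting from flat connections, Chen \cite{Ch} defined an algebra
$B_G(\Upsilon)$ for every finite pseudo reflection group $G$. Marin \cite{Ma2}
decomposed its first nontrivial quotient. Andreou \cite{An} proved generic
semisimplicity for all $G$ and found the simple modules. Liu and Luan \cite{LL}
have recently determined the exact semisimple parameters for the simply laced
algebras and their foldings. In type $H_3$ they use Chen's modules.

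We fix some notation. Let $G\subset U(V)$ be a finite pseudo reflection group,
$R$ its set of pseudo reflections and $\{H_i\}_{i\in P}$ its reflection
hyperplanes. Thus $G$ acts on $P$. Write $V_w$ for the fixed space of $w\in G$,
and $H_s=V_s$ for $s\in R$. An \emph{edge} will mean a subspace $L=H_i\cap H_j$
with $i\neq j$. It is \emph{crossing} if no third hyperplane contains it, and
\emph{noncrossing} otherwise. Its pointwise stabilizer is $G_L$.

A parameter $\Upsilon=(\mu,\tau)$ consists of complex numbers $\mu_s$ $(s\in R)$
and $\tau_i$ $(i\in P)$ which are constant on $G$-orbits. Chen assumes
$\mu_s\neq0$. It matters for us that $\mu_s=0$ is allowed too. Put
\[
R(i,j)=\{s\in R\mid s(j)=i\},\qquad
c_{ij}=\sum_{s\in R(i,j)}\mu_s s\quad(i\neq j),\qquad c_{ii}=\tau_i .
\]

\begin{defi}[Chen]\label{def}
The algebra $B=B_G(\Upsilon)$ is generated by $\C G$ and elements $e_i$
$(i\in P)$, subject to:
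\begin{itemize}
\item[$(1)$] $se_i=e_is=e_i$ if $s\in R$ and $H_s=H_i$;
\item[$(1)'$] $we_i=e_iw=e_i$ if $w(i)=i$ and $H_i\cap V_w$ is a noncrossing edge;
\item[$(2)$] $e_i^2=\tau_ie_i$;
\item[$(3)$] $we_iw^{-1}=e_{w(i)}$ for $w\in G$;
\item[$(4)$] $e_ie_j=e_je_i$ if $H_i\cap H_j$ is a crossing edge;
\item[$(5)$] $e_ie_j=c_{ij}e_j$ if $H_i\cap H_j$ is a noncrossing edge.
\end{itemize}
\end{defi}

By $(3)$ we have $c_{ij}e_j=e_ic_{ij}$. Chen's relation $(6)$ is the case
$R(i,j)=\emptyset$ of $(5)$. The following statement contains the structure
theorems announced in the abstract of \cite{Ch}.

\medskip
\noindent{\bf Main Theorem.} {\it
\begin{itemize}
\item[(A)] If $G$ is a finite Coxeter group, then for every $\Upsilon$ the algebra
$B$ has the canonical presentation of Definition \ref{can}. In simply laced type
it is the Brauer algebra of \cite{CGW,CFW} (Theorem \ref{thmA}).
\item[(B)] For every $G$ the algebra $B$ is finite dimensional, and it is
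semisimple for all $\Upsilon$ in a nonempty Zariski open set (Theorem \ref{thmB}).
\item[(C)] Let $G$ be of type $I_2(m)$, $m\geq3$, or $H_3$, and let all
$\mu_s\neq0$. Then $B$ is cellular. Its dimension is $2m+m^2$ for odd $m$,
$2m+m^2/2$ for even $m$, and $1045$ for $H_3$ (Theorem \ref{thmC}).
\end{itemize}}

The proofs differ from the earlier ones in the following respects.

\begin{itemize}
\item The difficulty in (A) is to show that $wE_iw^{-1}$ depends only on the
reflection $ws_iw^{-1}$. Chen \cite[Lemma 8.1]{Ch} does this by induction on
length in the Artin monoid, using Matsumoto's theorem and the
Garside--Brieskorn--Saito theorem on common multiples. The closely related
description of reflection centralizers is proved by induction on length in Brink
\cite{Bri} and by covering spaces in Allcock \cite{Al}. We let $G$ act on the
elements of the algebra with a sign attached. Then $wE_iw^{-1}$ is the only
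element which $ws_iw^{-1}$ fixes while reversing its sign. This uses nothing but
the defining relations of $G$. The action is modelled on the classical action on
$R\times\{\pm1\}$ in Bourbaki \cite[IV.1.4]{Bo}. The reduction to rank two which
follows it is Chen's.

\item The proofs of (B) in \cite{CFW,Ch,An} construct all simple modules and
compare their dimensions with the size of a spanning set. This occupies Sections
4 and 5 of \cite{An} in the general case, and it gives more than (B). We observe
instead that for $\mu=0$ the $e_i$ commute, so that $B$ is spanned by a finite
group if all $\tau_i\neq0$. The discriminant argument familiar from Hecke algebras
then finishes the proof. Dividing out torsion makes it unnecessary to know a basis
or the dimension. The dominance of $\tau$ over $\mu$ also plays a part in
\cite{An}, through a degree function on modules.

\item In (C) the bases and the modules are those of Chen. We obtain all the bases
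from one formula. This replaces the separate treatment of three cases, the
multiplication tables, and the computations with words in $H_3$.
\end{itemize}

Section 3 constructs the modules needed for (C). For completeness it also derives
Chen's flat connection and generalized Lawrence--Krammer representation. Sections
4, 5 and 6 prove (B), (C) and (A). Each of Sections 4 and 6 can be read directly
after Section 2. No result of \cite{Ch}, \cite{Ma2} or \cite{An} is assumed.

\section{Preliminaries}

\subsection{Edges and dihedral subgroups}

The first lemma is due to Marin \cite{Ma1}.

\begin{lem}\label{edge}
Let $L=H_i\cap H_j$ be an edge. Then $R(i,j)\subset G_L$, and $R(i,j)=\emptyset$
if $L$ is crossing.
\end{lem}

\begin{proof}
Let $s\in R(i,j)$, and let $a_i,a_j$ be normal vectors of $H_i,H_j$. The nonzero
vector $sa_j-a_j$ is normal to $H_s$ and lies in $\C a_i+\C a_j$. So
$H_s\supset L$. Since $s$ moves both $H_i$ and $H_j$, the hyperplane $H_s$ is a
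third one.
\end{proof}

Let $G$ be a finite Coxeter group with simple reflections $s_1,\dots,s_n$. We then
identify $P$ with $R$. Every edge is a $G$-translate of some
$H_{s_i}\cap H_{s_j}$, whose pointwise stabilizer is $\langle s_i,s_j\rangle$
\cite[1.12, 1.15]{Hu}. So $G_L$ is dihedral, say of order $2m$, and $L$ is
crossing exactly when $m=2$.

Let $m\geq3$, and for even $m$ let $\Delta$ be the central involution of $G_L$.
The centralizer in $G_L$ of a reflection $t\in G_L$ is $\langle t\rangle$ for odd
$m$ and $\langle t,\Delta\rangle$ for even $m$. This has two consequences.

\begin{itemize}
\item[(D1)] Given $(1)$ and $(3)$, relation $(1)'$ at $L$ is empty for odd $m$.
For even $m$ it says that $\Delta e_t=e_t$ for all reflections $t\in G_L$.
\item[(D2)] Let $s\neq t$ be reflections in $G_L$. If they are not conjugate in
$G_L$, then $R(s,t)=\emptyset$. Otherwise $s=rtr$ for a reflection $r\in G_L$, and
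$R(s,t)$ is $\{r\}$ for odd $m$ and $\{r,r\Delta\}$ for even $m$.
\end{itemize}

Reflections are involutions, so $c_{st}=c_{ts}$. Hence $w^*=w^{-1}$ and
$e_s^*=e_s$ define an anti-involution $*$ of $B$.

\subsection{Semisimplicity, cellularity and flatness}

A finite dimensional complex algebra is semisimple if and only if its trace form
is nondegenerate. This form sends $(x,y)$ to the trace of left multiplication by
$xy$.

An algebra with an anti-involution $*$ is \emph{cellular} \cite{GL} if there are a
poset $\Lambda$ and finite sets $M(\lambda)$ with the following properties.
\begin{itemize}
\item[(C1)] The algebra has a basis $C^\lambda_{yz}$, where $\lambda\in\Lambda$ and
$y,z\in M(\lambda)$.
\item[(C2)] $(C^\lambda_{yz})^*=C^\lambda_{zy}$.
\item[(C3)] For every element $b$ we have
$bC^\lambda_{yz}\equiv\sum_{y'}r_b(y',y)C^\lambda_{y'z}$ modulo the basis elements
with label less than $\lambda$, with coefficients independent of $z$.
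\end{itemize}

Let $\omega_i=d\alpha_i/\alpha_i$, where $\alpha_i$ is a linear form with kernel
$H_i$. A connection $\sum_iX_i\omega_i$ on $M_G=V\setminus\bigcup H_i$ is
\emph{invariant} if $wX_iw^{-1}=X_{w(i)}$. By Kohno's criterion \cite{Ko} it is
flat if and only if, for each edge $L$, the sum $X_L=\sum_{H_j\supset L}X_j$
commutes with each of its terms.

\section{Flat Connections and Lawrence--Krammer Representations}

This section is a compact account of constructions from \cite{Ch,Ma2}. Let $K_i$
be the subgroup of $G$ generated by the elements which occur with $e_i$ in $(1)$
and $(1)'$.

\begin{lem}\label{mod}
Let $U=\bigoplus_{i\in P}U_i$ be a $G$-module such that $wU_i=U_{w(i)}$ and $K_i$
acts trivially on $U_i$. Let $\pi_i$ be the projection onto $U_i$, and put
$\Gamma=\sum_{i,j}c_{ij}\pi_j$. Then $\Gamma$ commutes with $G$, and
$e_i\mapsto\pi_i\Gamma$ makes $U$ a $B$-module. On this module $e_ie_j=0$ whenever
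$H_i\cap H_j$ is a crossing edge.
\end{lem}

\begin{proof}
We have $wc_{ij}w^{-1}=c_{w(i)w(j)}$, so $\Gamma$ commutes with $G$. This gives
$(3)$, and then $(1)$ and $(1)'$ hold because $K_i$ is trivial on $U_i$. From
$\pi_i\Gamma\pi_j=c_{ij}\pi_j$ we get $e_ie_j=c_{ij}e_j$ on $U$ for all $i,j$.
This gives $(2)$ and $(5)$. At a crossing edge $c_{ij}=c_{ji}=0$ by Lemma
\ref{edge}, which gives $(4)$ and the last assertion.
\end{proof}

\begin{prop}\label{flat}
The $B$-valued connection with coefficients $X_i=\sum_{H_s=H_i}\mu_ss-e_i$ is
invariant and flat.
\end{prop}

\begin{proof}
Invariance is clear, and it shows that $X_L$ commutes with $G_L$. It remains to
show that $X_L$ commutes with $e_i$ when $H_i\supset L$. Let $d$ be the sum of the
$\mu_ss$ with $s\in R\cap G_L$ and $s(i)=i$. It commutes with $e_i$. By Lemma
\ref{edge},
\[
X_L=d-e_i+\sum_j(c_{ji}-e_j)=d-e_i+\sum_j(c_{ij}-e_j),
\]
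where $j\neq i$ and $H_j\supset L$. If $L$ is crossing, then $X_L=d-e_i-e_j$ and
we apply $(4)$. Otherwise $(5)$ gives $X_Le_i=(d-\tau_i)e_i=e_iX_L$.
\end{proof}

\begin{thm}\label{LK}
Let $V_G$ be the permutation module with basis $\{v_i\}_{i\in P}$. Let
$p_i\in\End V_G$ have image $\C v_i$, and write $p_iv_j=\alpha_{ij}v_i$. The
connection with coefficients $X_i=\sum_{H_s=H_i}\mu_ss-p_i$ is invariant and flat
if and only if $\alpha_{ii}$ is constant on orbits and
$\alpha_{ij}=\sum_{s\in R(i,j)}\mu_s$ for $i\neq j$. In that case
$e_i\mapsto p_i$ defines a representation of $B$ with $\tau_i=\alpha_{ii}$.
\end{thm}

\begin{proof}
If the conditions hold, apply Lemma \ref{mod} with $U_i=\C v_i$, and then
Proposition \ref{flat}. Conversely, invariance makes
$\alpha_{ii}=\operatorname{tr}p_i$ constant on orbits. Let $L=H_i\cap H_j$. The
operator $X_L$ commutes with $G_L$ and $X_j$, hence with $p_j$. So it preserves
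$\C v_j$. The coefficient of $v_i$ in $X_Lv_j$ is
$\sum_{s\in R(i,j)}\mu_s-\alpha_{ij}$, which must therefore vanish.
\end{proof}

The monodromy of this connection is Chen's generalized Lawrence--Krammer
representation of $\pi_1(M_G/G)$.

\section{Basic Properties of $B_G(\Upsilon)$}

Let $\mathcal O$ be the ring of polynomial functions on the space of parameters.
Read over $\mathcal O$, Definition \ref{def} gives an $\mathcal O$-algebra
$\mathcal B$ whose fibre at $\Upsilon$ is $B_G(\Upsilon)$. ``Almost all'' will
mean all but finitely many. The first lemma is Chen's spanning argument.

\begin{lem}\label{fin}
$\mathcal B$ is a finitely generated $\mathcal O$-module.
\end{lem}

\begin{proof}
By $(3)$ it is spanned by the words $we_{i_1}\cdots e_{i_k}$. If $k>|P|$, some two
indices are equal or define a noncrossing edge. Take a closest such pair and make
the two letters adjacent by $(4)$. Then $(2)$ or $(5)$, followed by $(3)$, lowers
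$k$.
\end{proof}

\begin{lem}\label{zero}
Let $\Upsilon_0=(0,1)$, that is, all $\mu_s=0$ and all $\tau_i=1$. Then
$B_G(\Upsilon_0)$ is semisimple.
\end{lem}

\begin{proof}
At a noncrossing edge we now have $e_ie_j=0=e_je_i$. So all the $e_i$ commute, and
the elements $1-2e_i$ are commuting involutions permuted by $G$. Together with $G$
they generate a finite group which spans the algebra. Apply Maschke's theorem.
\end{proof}

\begin{lem}\label{line}
Let $A$ be a $\C[t]$-algebra which is a finitely generated module of rank $r$, and
put $A(a)=A/(t-a)A$. Then $\dim A(a)\geq r$, with equality for almost all $a$. If
$A(0)$ is semisimple, so are almost all $A(a)$.
\end{lem}

\begin{proof}
The torsion submodule $T$ is an ideal, and $\bar A=A/T$ is free of rank $r$. Each
$\bar A(a)$ is a quotient of $A(a)$. The two are equal unless $a$ is a root of a
fixed nonzero polynomial which kills $T$. The determinant of the trace form of
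$\bar A$ is a polynomial, and it is nonzero at $a$ exactly when $\bar A(a)$ is
semisimple. If $A(0)$ is semisimple, so is its quotient $\bar A(0)$, and this
polynomial is not zero.
\end{proof}

\begin{thm}\label{thmB}
For every finite pseudo reflection group $G$ the algebra $B_G(\Upsilon)$ is finite
dimensional. It is semisimple at almost all points of each line through
$\Upsilon_0$, and on a nonempty Zariski open set of parameters.
\end{thm}

\begin{proof}
The three lemmas give everything except the last assertion. By Lemma \ref{fin}
there is $0\neq h\in\mathcal O$ such that $\mathcal B[1/h]$ is free over
$\mathcal O[1/h]$. Inside $\{h\neq0\}$ the semisimple points are those where the
determinant of the trace form does not vanish, so they form an open set. It is
nonempty, because it contains almost all points of any line through $\Upsilon_0$
which meets $\{h\neq0\}$.
\end{proof}

\begin{rem}\label{scale}
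\rm Rescaling the $e_i$ gives $B_G(\mu,\tau)\cong B_G(a\mu,a\tau)$ for $a\neq0$.
So for \emph{every} fixed $\mu$, the algebra with all $\tau_i=\delta$ is
semisimple for almost all $\delta$. Relations $(1)$ and $(1)'$ were not used.
Hence the theorem also holds for the larger algebra without $(1)'$ which is
studied in \cite{Ma2,An}.
\end{rem}

\section{Cases of Dihedral Groups and $H_3$ Type}

In this section $G$ is of type $I_2(m)$ with $m\geq3$, or of type $H_3$, and all
$\mu_s\neq0$. We write $N_x$ for the stabilizer of a point $x$ of a $G$-set. In
the dihedral case $K_s=N_s$ for every $s\in R$, by (D1).

\medskip
\noindent{\bf Frames.} In type $H_3$ we have $G=A_5\times\{\pm1\}$, where $A_5$ is
the alternating group. The reflections are the negatives of the $15$ involutions
of $A_5$, and $\mu,\tau$ are single numbers. The five Klein four-groups of $A_5$
divide $R$ into five triples, which we call \emph{frames}. A product of two
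distinct reflections has order $2$ if they lie in one frame, and order $3$ or $5$
otherwise. So $H_s\cap H_t$ is crossing in the first case, and $R(s,t)$ has one
element in the second, by (D2). Also $K_s=\langle s\rangle$ by (D1).

The frames form one $G$-orbit. The stabilizer $N_F=A_4\times\{\pm1\}$ of a frame
$F$ permutes $F$ cyclically. The kernel of this action is
$\langle F\rangle\cong(\mathbb Z/2)^3$, and it equals $N_s$ for each $s\in F$.

\begin{lem}\label{frame}
The product $f_F=e_se_t$ is the same for all distinct $s,t\in F$, and $wf_F=f_F$
for $w\in N_F$.
\end{lem}

\begin{proof}
Put $f=e_se_t=e_te_s$. Choose a reflection $r\notin F$ and reflections $a,b$ with
$asa=r=btb$. By $(5)$ we have $\mu af=e_rf=\mu bf$. So $g=ab$ satisfies $gf=f$.
Since $gtg^{-1}=s$, the element $g$ acts on $F$ as a $3$-cycle. Hence $g$ and $s$
generate $N_F$, and $wf=f$ for all $w\in N_F$. Applying $*$ gives $fw=f$ as well.
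Thus $gfg^{-1}=f$, and conjugation by $g$ permutes the three products cyclically.
\end{proof}

\noindent{\bf A spanning set.} Give reflections level $1$ and frames level $2$,
and put $f_s=e_s$. In the dihedral case there are no frames. For $\ell\geq1$ let
$J_\ell$ be the sum of the spaces $\C Gf_x$ with $x$ of level at least $\ell$. It
is stable under multiplication by $G$ on both sides, and $J_3=0$.

The product $e_re_s$ is $c_{rs}e_s$ or some $f_F$. The product $e_rf_F$ is
$\tau f_F$ if $r\in F$, and lies in $\C Gf_F$ by $(5)$ if $r\notin F$. Therefore
\begin{equation}\label{filt}
B=\C G+J_1,\qquad Bf_x\subset\C Gf_x+J_{\ell+1}\quad\text{for $x$ of level $\ell$.}
\tag{5.1}
\end{equation}
We define labels $\lambda$, $G$-modules $U^\lambda$ and elements $C^\lambda_{yz}$
as follows.

\begin{itemize}
\item The labels of level $0$ are the irreducible representations $U^\lambda$ of
$G$. For our groups these can be written by real orthogonal matrices. Let
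$C^\lambda_{yz}\in\C G$ be the corresponding matrix units.

\item In each orbit $O$ of reflections or frames choose a point $x$, and elements
$g_y\in G$ with $g_y(x)=y$ for $y\in O$. The group $N_x/K_x$, where $K_F$ means
$N_F$, is trivial or $(\mathbb Z/2)^2$. Each of its characters $\chi$ gives a
label $\lambda=(O,\chi)$, of the same level as $x$. Put
\[
q_\lambda=\frac1{|N_x|}\sum_{w\in N_x}\chi(w)w,\qquad
U^\lambda=\C Gq_\lambda,\qquad
C^\lambda_{yz}=g_y\,q_\lambda f_x\,g_z^{-1}\quad(y,z\in O).
\]
The module $U^\lambda$ has the basis $u_y=g_yq_\lambda$, with coordinate
projections $\pi_y$.
\end{itemize}

Since $K_x$ fixes $f_x$, we have $f_x=\sum_\chi q_{(O,\chi)}f_x$. So for fixed
$z\in O$ the elements $C^{(O,\chi)}_{yz}$ span $\C Gf_xg_z^{-1}=\C Gf_z$. Hence the
$C^\lambda_{yz}$ of level at least $\ell$ span $J_\ell$, and all of them together
span $B$. Their number $d$ is
\[
2m+m^2\ \ (m\text{ odd}),\qquad 2m+2(m/2)^2\ \ (m\text{ even}),\qquad
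120+4\cdot15^2+5^2=1045\ \ (H_3).
\]

\noindent{\bf Representations.} We make each $U^\lambda$ a $B$-module and attach to
it a matrix $\Gamma_\lambda$ which commutes with $G$.

\begin{itemize}
\item At level $0$, all $e_s$ act as zero and $\Gamma_\lambda=1$.
\item At level $1$, apply Lemma \ref{mod} with $U_y=\C u_y$ for $y\in O$ and
$U_y=0$ otherwise. Let $\Gamma_\lambda$ be the operator $\Gamma$ of that lemma.
\item At level $2$, $U^\lambda$ is the permutation module on frames. Let $\Theta$
be the matrix with $\tau$ on the diagonal and $\mu$ elsewhere. Let $e_s$ act as
$\pi_F\Theta$ for $s\in F$. Relations $(1)$--$(4)$ are clear. Relation $(5)$ holds
because $\pi_F\Theta\pi_{F'}=\mu r\pi_{F'}$ whenever $r(F')=F\neq F'$. Put
$\Gamma_\lambda=\tau\Theta$.
\end{itemize}

If $\lambda$ has level $\ell$, then $J_{\ell+1}$ kills $U^\lambda$, and each $f_y$
of level $\ell$ acts on it as $\pi_y\Gamma_\lambda$. The group $N_x$ acts on
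$\C u_x$ by $\chi$. Writing $I_{yz}$ for the elementary matrices, we conclude:
\begin{equation}\label{tri}
\begin{array}{l}
C^\lambda_{yz}\text{ acts as }I_{yz}\Gamma_\lambda\text{ on }U^\lambda,\\
\text{and as zero on every other }U^{\lambda'}\text{ of level at most }\ell.
\end{array}
\tag{5.2}
\end{equation}

\begin{thm}\label{thmC}
Put $\lambda<\lambda'$ when $\lambda$ has greater level than $\lambda'$. For all
values of the $\tau_s$, the $C^\lambda_{yz}$ form a cellular basis of $B$. In
particular $\dim B=d$. If all $\Gamma_\lambda$ are invertible, then
$B\cong\prod_\lambda\End U^\lambda$.
\end{thm}

\begin{proof}
Suppose that all $\Gamma_\lambda$ are invertible. By the triangularity
\eqref{tri}, the morphism $B\to\prod_\lambda\End U^\lambda$ carries our spanning
set to a basis. So it is an isomorphism and $\dim B=d$.

For an arbitrary $\Upsilon$, consider the line joining $\Upsilon_0$ to $\Upsilon$.
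The entries of $\Gamma_\lambda$ are polynomials in the parameters, and
$\Gamma_\lambda=1$ at $\Upsilon_0$. So the previous case applies at almost all
points of this line. Lemma \ref{line} gives $\dim B\geq d$, which proves (C1).

At level $0$, (C2) follows from orthogonality and (C3) from $B=\C G+J_1$. At level
$\ell\geq1$, (C2) holds because $q_\lambda$ and $f_x$ commute and are fixed by $*$.
For $b\in B$, \eqref{filt} gives $a\in\C G$ with $bg_yf_x\equiv af_x$ modulo
$J_{\ell+1}$. Hence $bC^\lambda_{yz}\equiv aq_\lambda f_xg_z^{-1}$ for all $z$.
Expanding $aq_\lambda$ in the basis $g_{y'}q_\lambda$ gives (C3).
\end{proof}

\begin{rem}
\rm In type $H_3$ with $\mu=1$, the four matrices $\Gamma_\lambda$ of level $1$
are Chen's $M^0,\dots,M^3$, and $\Theta$ is his $M^4$. For $\tau=0$ the rows of
$M^0$ indexed by one frame coincide. So $\prod_p\det M^p\neq0$ forces $\tau\neq0$,
and the theorem includes the explicit criterion of \cite[Theorem 7.1]{Ch}.
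\end{rem}

\section{Canonical Presentations}

Let $G$ be a Coxeter group with generators $s_1,\dots,s_n$ and Coxeter matrix
$(m_{ij})$. From now on $i,j$ denote nodes, and $\tau_i=\tau_{s_i}$. Write
$[xy\cdots]_k$ for the alternating word with $k$ letters which begins with $x$.
For $i\neq j$ and $m=m_{ij}<\infty$ put
\[
\Delta=[s_is_j\cdots]_m=[s_js_i\cdots]_m .
\]
Conjugation by $\Delta$ fixes $s_i$ and $s_j$ if $m$ is even, and exchanges them if
$m$ is odd. For a reflection $r\in\langle s_i,s_j\rangle$ put $\nu_r=\mu_r$ if $m$
is odd, and $\nu_r=\mu_r+\mu_{r\Delta}$ if $m$ is even.

\begin{defi}[Chen]\label{can}
For finite $G$, the algebra $B'_G(\Upsilon)$ has generators $s_i,E_i$
$(1\leq i\leq n)$ and the following relations. In {\rm(b)--(e)}, $(i,j)$ is any
ordered pair of distinct nodes, $m=m_{ij}$ and $u=[s_js_i\cdots]_{m-1}$.
\begin{itemize}
\item[\rm(a)] The Coxeter relations, $s_iE_i=E_is_i=E_i$ and $E_i^2=\tau_iE_i$.
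\item[\rm(b)] $uE_i=E_iu$ if $m$ is even, and $uE_j=E_iu$ if $m$ is odd.
\item[\rm(c)] $E_iE_j=E_jE_i$ if $m=2$.
\item[\rm(d)] $uE_i=E_i$, and $E_jwE_i=0$ for all $w\in\langle s_i,s_j\rangle$, if
$m\geq4$ is even.
\item[\rm(e)] $E_irE_i=\nu_rE_i$ for $r=[s_js_i\cdots]_{2l-1}$ and $1\leq l<m/2$.
\end{itemize}
\end{defi}

\begin{rem}
\rm This is \cite[Definition 8.2]{Ch} with the relations regrouped and one misprint
corrected. For even $m$, the range printed there in relation 9) includes $l=m/2$.
With (a) and (d) that value would give $(\tau_i-\nu_u)E_i=0$, which fails in $B$
for general $\Upsilon$ by Theorem \ref{LK}.
\end{rem}

\begin{lem}\label{sign}
Let a Coxeter group $G$ act on a set $Y$, and let $y_1,\dots,y_n\in Y$ satisfy
$s_iy_i=y_i$. For $i\neq j$ with $m_{ij}<\infty$, suppose that $\Delta$ fixes $y_i$
and $y_j$ if $m_{ij}$ is even, and exchanges them if $m_{ij}$ is odd. Then $wy_i$
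depends only on the reflection $ws_iw^{-1}$.
\end{lem}

\begin{proof}
Define involutions $\sigma_i$ of $Y\times\{\pm1\}$ by
\[
\sigma_i(y,\varepsilon)=
\begin{cases}
(y,-\varepsilon)&\text{if }y=y_i,\\
(s_iy,\varepsilon)&\text{if }y\neq y_i.
\end{cases}
\]
Let $m=m_{ij}<\infty$, and apply $\sigma_i,\sigma_j,\sigma_i,\dots$ to
$(y,\varepsilon)$ in $2m$ steps. Let $x_k$ be the first coordinate just before step
$k$, and let $i_k$ be the index used in that step. The sign changes at step $k$
exactly when $x_k=y_{i_k}$. Now $x_{k+m}=\Delta x_k$ and
$y_{i_{k+m}}=\Delta y_{i_k}$. So the sign changes at step $k+m$ if and only if it
changes at step $k$, and therefore $(\sigma_j\sigma_i)^m=1$.

Thus the $\sigma_i$ define an action of $G$ on $Y\times\{\pm1\}$. It lifts the
action on $Y$ and commutes with the change of sign. Put
\[
\Phi(g)=\{y\in Y\mid g(y,1)=(y,-1)\}.
\]
Then $\Phi(s_i)=\{y_i\}$ and $\Phi(wgw^{-1})=w\Phi(g)$. Hence
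$\{wy_i\}=\Phi(ws_iw^{-1})$.
\end{proof}

\begin{thm}\label{thmA}
For every finite Coxeter group $G$ and every $\Upsilon$, the map $s_i\mapsto s_i$,
$E_i\mapsto e_{s_i}$ is an isomorphism $B'_G(\Upsilon)\to B_G(\Upsilon)$. If $G$ is
simply laced, all $\mu_s=1$ and all $\tau_i=\tau$, this algebra is the Brauer
algebra of \cite{CGW,CFW} with parameter $\tau$.
\end{thm}

For an irreducible simply laced group with $\mu\neq0$, this normalization is no
restriction, by Remark \ref{scale}.

\begin{proof}
Let $A$ be the algebra defined by $(1),(2),(3)$ alone, and $A'$ the algebra defined
by (a), (b) alone. The stated map defines a morphism $A'\to A$. We have
$\Delta=us_i$ for even $m$ and $\Delta=us_j$ for odd $m$. So by (a) and (b), Lemma
\ref{sign} applies to the conjugation action of $G$ on $Y=A'$, with $y_i=E_i$.
Hence
\[
e_{ws_iw^{-1}}\longmapsto wE_iw^{-1}
\]
is well defined. It clearly respects $(1),(2),(3)$, and so gives an inverse
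$A\to A'$. We identify $A$ with $A'$.

It remains to see that $(1)',(4),(5)$ generate the same ideal of $A$ as (c), (d),
(e). Conjugation by $w$ carries the relations at an edge $L$ to those at $wL$. So
we need only the edges with $G_L=D=\langle s_i,s_j\rangle$. Every reflection of $D$
is conjugate in $D$ to $s_i$ or $s_j$. As $(i,j)$ runs over ordered pairs, we need
only the relations for $e_{s_i}=E_i$ in $(1)'$, and for the products $e_sE_i$ in
$(4)$ and $(5)$, where $s\neq s_i$ is a reflection of $D$.

If $m=2$, the only such relation is (c). Let $m\geq3$. By (D1), relation $(1)'$ is
the first half of (d). We impose it, and read $(5)$ with the help of (D2).

\begin{itemize}
\item The reflections $s$ not conjugate to $s_i$ in $D$ exist only for even $m$,
and they are the $w^{-1}s_jw$ with $w\in D$. For these, $(5)$ says $E_jwE_i=0$.
This is the second half of (d).
\item The other reflections $s$ are the $rs_ir$, where $r\in D$ is a reflection
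which does not commute with $s_i$. For these, $(5)$ says $rE_irE_i=\nu_rrE_i$, that
is, $E_irE_i=\nu_rE_i$. This relation is unchanged when $r$ is replaced by
$s_irs_i$. Up to that replacement, the reflections $r$ are exactly those in (e).
\end{itemize}
This proves the first assertion.

In simply laced type, the relations of \cite[Table 1]{CFW} are (a), the relations
(b) and (c) for $m=2$, and, for $m=3$,
\[
s_jE_is_j=s_iE_js_i,\qquad s_js_iE_j=E_iE_j .
\]
The first of these is (b). With (a) it gives $E_iE_j=s_js_i(E_js_iE_j)$. So the
second is equivalent to $E_js_iE_j=E_j$, which is (e).
\end{proof}

\section{Conclusions}

The presentation of $B_G(\Upsilon)$ rests on Lemma \ref{sign}, which holds for
every Coxeter group. The proof of Theorem \ref{thmA} involves no division, so it is
valid over any commutative ring. Generic semisimplicity rests on Lemma \ref{zero},
which concerns a parameter excluded from the original definition.

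Section 4 gives neither the dimension of $B_G(\Upsilon)$ nor the exceptional
parameters for a general group. For results on these questions see \cite{An,LL}.
We have not treated the further results of \cite{Ch} on the groups $G(m,1,n)$ and
on monodromy in BMW algebras.

\end{document}
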